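\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\setlist[enumerate]{label={\bf(\roman*)}}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Lring}{\mathfrak{L}_{\mathrm{ring}}}
\newcommand{\Loag}{\mathfrak{L}_{\mathrm{oag}}}
\newcommand{\Lvf}{\mathfrak{L}_{\mathrm{vf}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RV}{\mathrm{RV}}

\title[Ax--Kochen/Ershov principles for unramified fields]{A short proof of the
Ax--Kochen/Ershov principles for unramified fields}
\author{Claude}
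\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Anscombe and Jahnke that unramified
henselian valued fields, with arbitrary residue field, are complete and model
complete relative to residue field and value group. The structure theory of
Cohen rings is replaced by a single elementary computation. We write down
generators for the graph of an isomorphism between the residue rings modulo
$p^n$, and the additivity of Frobenius shows that they do generate a graph.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns henselian valued fields $(K,v)$ of characteristic $(0,p)$
which are \emph{unramified}, meaning that $v(p)$ is the least positive value.
When the residue field is perfect, their model theory goes back to Ax and Kochen
(\cite{AK65}) and Ershov (\cite{Ers65}), and can be developed with Witt vectors
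(see \cite{vdD14}). When it is imperfect, one turns instead to the rings studied
by Teichm\"uller (\cite{Tei36}), Mac Lane (\cite{Mac39b}) and Cohen
(\cite{Coh46}). Anscombe and Jahnke (\cite{AJ22}) reworked the theory of these
rings and deduced the following two theorems, which we prove again.

\begin{theorem}[Cf.~Corollary~\ref{cor:AKE}]\label{thm:A}
For unramified henselian valued fields $(K,v)$ and $(L,v)$,
\[
\underbrace{Kv\equiv Lv}_{\text{in }\Lring}\ \text{ and }\
\underbrace{vK\equiv vL}_{\text{in }\Loag}
\quad\Longleftrightarrow\quad
\underbrace{(K,v)\equiv(L,v)}_{\text{in }\Lvf}.
\]
\end{theorem}

\begin{theorem}[Cf.~Corollary~\ref{cor:AKE}]\label{thm:B}
For an extension $(K,v)\subseteq(L,v)$ of unramified henselian valued fields,
\[
\underbrace{Kv\preceq Lv}_{\text{in }\Lring}\ \text{ and }\
\underbrace{vK\preceq vL}_{\text{in }\Loag}
\quad\Longleftrightarrow\quad
\underbrace{(K,v)\preceq(L,v)}_{\text{in }\Lvf}.
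\]
\end{theorem}

Theorem~\ref{thm:B} is also contained in earlier work of Ershov and Ziegler on
finitely ramified fields; see the introduction of \cite{ADJ24} for the history.

The difficulty is to lift an isomorphism of imperfect residue fields to the
completed valuation rings, while fixing a given subring. In \cite{AJ22} this
takes most of the first part of the paper. The authors construct multiplicative
representatives, embed the rings into Cohen rings with larger residue fields,
solve the perfect case along a transcendence basis, and descend by Mac Lane's
Identity Theorem. Anscombe, Dittmann and Jahnke (\cite[Lemma 4.2]{ADJ24}) use
Hensel's Lemma for residue fields with a separating transcendence basis, and then
reduce the general case to that one. Lee and Lee (\cite[Section 2]{LL26}) lift
through one power of $p$ at a time, using the formal smoothness of separable
extensions and its persistence under flat deformation.

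We need none of these tools. Let $A$ and $B$ be the two valuation rings modulo
$q=p^n$, and identify their residue fields with one field $k$. Inside the fibre
product $A\times_kB$, let $S$ be the subring generated by the $q$-th powers and
by lifts of a $p$-basis of $k$. Then $S$ is the graph of the required
isomorphism. The reason is that a $q$-th power depends only on the residue of its
root, so that the root may be chosen \emph{inside $S$}. One can then use the
additivity of Frobenius in $S/pS$, and $S/pS=k$ follows at once. Existence,
uniqueness and bijectivity of the lift are all read off from $S$.

The lifting statement itself is classical, and so are the ingredients of this
argument. The generators of $S$ are those of \cite[Proposition 3.6]{AJ22}. They
also appear in the closest elementary treatment that we know, by Hochster
(\cite{Hoc07}), who builds coefficient rings from explicit sums with the help of
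the polynomials $((X+Y)^q-X^q-Y^q)/p$, and proves uniqueness separately. We recall
the idea of comparing two Cohen rings through their fibre product from Bourbaki
(\cite[IX, \S2]{Bou83}), where the relevant subring is obtained from Witt vectors.
Our contribution is the short verification just described, which dispenses with
all formulas for adding representatives.

Part~\ref{part:algebra} contains this argument. In Section~\ref{sec:AKE} we deduce
Theorems~\ref{thm:A} and~\ref{thm:B} together, and their analogues in
characteristic $p^n$, by the standard coarsening method used in \cite{AJ22}.
Apart from basic valuation theory and model theory, the proof quotes three
results, each of which is also used in \cite{AJ22}: the existence and extension of
$p$-bases, the Keisler--Shelah Theorem, and the Ax--Kochen/Ershov Theorem in residue
characteristic zero. The last two sections are not needed for the main theorems.
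They recover the results of \cite{AJ22} on existential closedness and stable
embeddedness, in the stronger forms given in \cite{ADJ24}.

\part{The algebra}\label{part:algebra}

\section{Unramified rings and representatives}

We fix a prime $p$. All rings are commutative and unital.

\begin{definition}
An {\bf unramified ring} is a local ring $A$ whose maximal ideal is $pA$. We write
$(A,k)$ to name its residue field $k$, and $\bar x$ for the residue of $x\in A$.
We call $x$ a {\bf representative} of $\bar x$. The {\bf completion} of $A$ is
$\hat A=\varprojlim A/p^nA$.
\end{definition}

The valuation ring of an unramified valued field is an example. An unramified
ring has characteristic $0$ or a power of $p$. In the second case it is a
non-strict Cohen ring in the terminology of \cite{AJ22}, and $\hat A=A$. The
characteristic of $A/p^nA$ depends only on $n$ and on the characteristic of $A$:
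if $p^j\in p^nA$ with $j<n$, then $p^j(1-pa)=0$ for some $a\in A$, so $p^j=0$.

The following observation is due to Teichm\"uller.

\begin{lemma}\label{lem:power}
Let $A$ be an unramified ring of characteristic $q=p^n$. If $x,y\in A$ have the
same residue, then $x^q=y^q$.
\end{lemma}

\begin{proof}
For $j\geq1$, the binomial theorem shows that $x\equiv y\pmod{p^j}$ implies
$x^p\equiv y^p\pmod{p^{j+1}}$. Apply this $n$ times.
\end{proof}

Given a family $\beta=(\beta_i)$ in a ring, we write $\beta^I=\prod_i\beta_i^{I_i}$,
where $I=(I_i)$ is a finitely supported family of natural numbers. We write $I<q$
if every $I_i<q$. A family $\beta$ in a field $k$ of characteristic $p$ is a
{\bf $p$-basis} if the monomials $\beta^I$, for $I<p$, form a basis of $k$ over its
subfield $k^p$ of $p$-th powers. Applying Frobenius and the tower law to
$k\supseteq k^p\supseteq\dots\supseteq k^q$, we then have, for every $q=p^n$:
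\begin{equation}\label{eq:basis}
\text{the monomials $\beta^I$, for $I<q$, form a basis of $k$ over $k^q$.}
\end{equation}

\begin{fact}[\cite{Mac39a}]\label{fact:pbasis}
Every field of characteristic $p$ has a $p$-basis. If $k/k_0$ is separable, then
every $p$-basis of $k_0$ extends to a $p$-basis of $k$.
\end{fact}

\section{The Homomorphism Theorem}

The next statement is a form of Cohen's theorem (\cite[Theorem 11]{Coh46}, see also
\cite[Theorem 6.2]{AJ22}). Its proof is the only place where we deal with
imperfection.

\begin{theorem}[Homomorphism Theorem]\label{thm:hom}
Let $(A,k)$ and $(B,l)$ be unramified rings of characteristic $q=p^n$, let
$\sigma:k\to l$ be an embedding, and let $\beta=(\beta_i)$ be a $p$-basis of $k$.
Choose representatives $a_i\in A$ of $\beta_i$ and $b_i\in B$ of $\sigma(\beta_i)$.
There is a unique homomorphism $\varphi:A\to B$ which induces $\sigma$ and sends
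each $a_i$ to $b_i$. It is injective, and it is bijective if $\sigma$ is.
\end{theorem}

\begin{proof}
Consider the ring
\[
G=\{(x,y)\in A\times B\mid \sigma(\bar x)=\bar y\}
\]
and the surjection $\pi:G\to k$ given by $\pi(x,y)=\bar x$. By
Lemma~\ref{lem:power} in each coordinate,
\begin{equation}\label{eq:power}
\pi(g)=\pi(h)\ \Longrightarrow\ g^q=h^q\qquad(g,h\in G).
\end{equation}
Let $S\subseteq G$ be the subring generated by the elements $z_i=(a_i,b_i)$ and
$g^q$, for $g\in G$.

\smallskip
{\bf Step 1: $\pi$ induces an isomorphism $S/pS\to k$.}
By \eqref{eq:basis}, $\pi(S)=k$. So by \eqref{eq:power}, each generator $g^q$ is the
$q$-th power of an element of $S$. In $S/pS$ the $q$-th powers form a subring, and
this subring contains the $z_i^q$. Hence every $s\in S$ is congruent to a finite sum
\[
s\equiv\sum_{I<q}s_I^{\,q}\,z^I\pmod{pS},\qquad s_I\in S.
\]
Suppose $\pi(s)=0$. Then all $\pi(s_I)=0$ by \eqref{eq:basis}, so all $s_I^{\,q}=0$
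by \eqref{eq:power}. Thus $s\in pS$.

\smallskip
{\bf Step 2: $S$ is a graph.}
Let $s\in S$ be non-zero. As $p^nS=0$, we may write $s=p^jt$ with $j<n$ and
$t\in S\setminus pS$. By Step~1, both coordinates of $t$ are units, so both
coordinates of $s$ are non-zero. Therefore $S$ projects injectively to $A$ and to
$B$. Its image $R$ in $A$ satisfies $A=R+pA$, whence $A=R+p^nA=R$. If $\sigma$ is
onto, the same holds for $B$. So $S$ is the graph of a homomorphism with the
required properties.

\smallskip
Finally, the graph of any homomorphism inducing $\sigma$ and sending each $a_i$ to
$b_i$ is a subring of $G$ which contains the $z_i$ and maps onto $k$. By
\eqref{eq:power} it contains $S$, so it equals $S$.
\end{proof}

\begin{corollary}[Relative Isomorphism Theorem]\label{cor:rel}
Let $(A_1,k_1)$ and $(A_2,k_2)$ be unramified rings with a common unramified subring
$(A_0,k_0)$, and suppose that $k_1/k_0$ is separable. Every isomorphism
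$\sigma:k_1\to k_2$ over $k_0$ is induced by an isomorphism of $A_0$-algebras
$\hat A_1\to\hat A_2$.
\end{corollary}

\begin{proof}
Extend a $p$-basis of $k_0$ to a $p$-basis $(\beta_i)$ of $k_1$. Choose
representatives $a_i\in A_1$ of $\beta_i$ and $b_i\in A_2$ of $\sigma(\beta_i)$, with
$a_i=b_i\in A_0$ whenever $\beta_i\in k_0$. For each $n\geq 1$, the three rings
$A_j/p^nA_j$ have the same characteristic. Theorem~\ref{thm:hom} gives isomorphisms
$\varphi_n:A_1/p^nA_1\to A_2/p^nA_2$ which induce $\sigma$ and send the class of
$a_i$ to that of $b_i$. By uniqueness, $\varphi_{n+1}$ reduces to $\varphi_n$. By
uniqueness for maps $A_0/p^nA_0\to A_2/p^nA_2$, each $\varphi_n$ is $A_0$-linear.
Now take the inverse limit.
\end{proof}

\part{The model theory}

\section{Completeness and model completeness}\label{sec:AKE}

We write $\Lring$ and $\Loag$ for the languages of rings and of ordered abelian
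groups, and $\Lvf$ for $\Lring$ with a predicate for the valuation ring. The
residue field and value group of $(K,v)$ are $Kv$ and $vK$. The symbol $\equiv_C$
denotes elementary equivalence with constants for the elements of $C$.

\begin{fact}[Keisler--Shelah, \cite{She71}]\label{fact:KS}
Any two elementarily equivalent structures have isomorphic ultrapowers, with
respect to a single ultrafilter.
\end{fact}

\begin{fact}[Ax--Kochen/Ershov in residue characteristic zero]\label{fact:AKE0}
Let $(K_1,w)$ and $(K_2,w)$ be henselian valued fields of residue characteristic
zero, with a common valued subfield $K_0$ such that $wK_1/wK_0$ is torsion-free. If
$K_1w\equiv_{K_0w}K_2w$ and $wK_1\equiv_{wK_0}wK_2$, then
$(K_1,w)\equiv_{K_0}(K_2,w)$.
\end{fact}

This relative form of the classical theorem is the residue characteristic zero case
of \cite[Theorem 7.1]{Kuh16}. In that case henselian fields are tame and all valued
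fields are defectless.

We begin with rings of positive characteristic, for which only Fact~\ref{fact:KS}
is needed.

\begin{theorem}[Non-strict version]\label{thm:nonstrict}
Let $(A,k)$ and $(B,l)$ be unramified rings of characteristic $p^n$.
\begin{enumerate}
\item If $k\equiv l$, then $A\equiv B$.
\item If $A\subseteq B$ and $k\preceq l$, then $A\preceq B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(A_0,k_0)$ be $(\ZZ/p^n\ZZ,\mathbb F_p)$ in (i), and $(A,k)$ in (ii). Then
$k\equiv_{k_0}l$, so $A$ and $B$ have ultrapowers whose residue fields are
isomorphic over $k_0$. These fields are separable over $k_0$, since $\mathbb F_p$ is
perfect and elementary extensions are separable. By Corollary~\ref{cor:rel}, the
ultrapowers are isomorphic over $A_0$. Hence $A\equiv_{A_0}B$.
\end{proof}

Now let $(K,v)$ be an unramified henselian valued field with valuation ring $\cO$.
We recall the well-known variant of Julia Robinson's formula: with $r=p+1$,
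\begin{equation}\label{eq:Rob}
\cO=\{x\in K\mid\exists y\ \ y^r=1+px^r\}.
\end{equation}
Indeed, if $x\in\cO$ then $y$ exists by Hensel's Lemma. If $x\notin\cO$ then
$v(1+px^r)=v(p)+rv(x)$, which is not divisible by $r$ because $v(p)$ is the least
positive value.

The subgroup $\ZZ v(p)$ of $vK$ is convex. Let $w$ be the corresponding coarsening
of $v$. It is henselian, with valuation ring $\cO[1/p]$ and maximal ideal
$P=\bigcap_np^n\cO$, so that
\[
wK=vK/\ZZ v(p),\qquad Kw=(\cO/P)[1/p].
\]
In particular $Kw$ has characteristic zero. If $(K,v)$ is $\aleph_1$-saturated, then
every compatible system of congruences modulo the $p^n$ has a solution in $\cO$,
and so $\cO/P=\hat\cO$.

\begin{theorem}\label{thm:transfer}
Let $(K_1,v)$ and $(K_2,v)$ be unramified henselian valued fields with a common
valued subfield $K_0$, such that $K_1v/K_0v$ is separable and $vK_1/vK_0$ is
torsion-free. If $K_1v\equiv_{K_0v}K_2v$ and $vK_1\equiv_{vK_0}vK_2$, then
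$(K_1,v)\equiv_{K_0}(K_2,v)$.
\end{theorem}

\begin{proof}
The hypotheses persist in elementary extensions of $K_1$ and $K_2$, because an
elementary extension of fields is separable and an elementary extension of ordered
abelian groups has torsion-free quotient. Apply Fact~\ref{fact:KS} to the residue
fields, then to the value groups, and take one more ultrapower by a non-principal
ultrafilter on $\mathbb N$. In this way we may assume that $K_1$ and $K_2$ are
$\aleph_1$-saturated, and that there are isomorphisms
\[
\sigma:K_1v\to K_2v\ \text{ over }K_0v,\qquad
\rho:vK_1\to vK_2\ \text{ over }vK_0.
\]

Let $\cO_j$ be the valuation ring of $(K_j,v)$ and $P_j=\bigcap_np^n\cO_j$. All three
rings $\cO_j$ are unramified. By Corollary~\ref{cor:rel} and saturation, $\sigma$
lifts to an isomorphism of $\cO_0$-algebras $\cO_1/P_1\to\cO_2/P_2$. Inverting $p$,
we obtain an isomorphism
\[
\varphi:K_1w\to K_2w\ \text{ over }K_0w.
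\]
Since $\rho$ fixes $v(p)$, it induces an isomorphism $wK_1\to wK_2$ over $wK_0$.
Moreover $wK_1/wK_0\cong vK_1/vK_0$ is torsion-free. By Fact~\ref{fact:AKE0},
$K_1\equiv_{K_0}K_2$ in $\Lring$. By \eqref{eq:Rob}, the same holds in $\Lvf$.
\end{proof}

\begin{corollary}[Ax--Kochen/Ershov principles]\label{cor:AKE}
Theorems~\ref{thm:A} and~\ref{thm:B} hold.
\end{corollary}

\begin{proof}
The implications from right to left hold because the residue field and the value
group are uniformly interpretable. For the converses, apply
Theorem~\ref{thm:transfer} with $K_1=K$ and $K_2=L$.

For Theorem~\ref{thm:A}, the two residue characteristics agree, and we take
$K_0=\mathbb Q$. The field $K_0v=\mathbb F_p$ is perfect and the group $vK_0=\ZZ v(p)$
is convex, so the conditions on separability and torsion are met. The elements of
$\mathbb F_p$ and $\ZZ v(p)$ are definable without parameters, so naming them
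preserves elementary equivalence.

For Theorem~\ref{thm:B}, take $K_0=K$. The conditions on separability and torsion
are then trivial, and $(K,v)\equiv_K(L,v)$ says that the extension is elementary.
\end{proof}

\section{Relative existential completeness}

The next result is \cite[Theorem 10.2]{AJ22} when the two residue fields have the
same finite degree of imperfection. That hypothesis was removed in \cite{ADJ24}.
We obtain it from Theorem~\ref{thm:B} by a standard argument.

\begin{theorem}
Let $(K,v)\subseteq(L,v)$ be unramified henselian valued fields. If
$Kv\preceq_\exists Lv$ and $vK\preceq_\exists vL$, then $(K,v)\preceq_\exists(L,v)$.
\end{theorem}

\begin{proof}
Embed $Lv$ over $Kv$ into some $k^*\succeq Kv$, and embed $vL$ over $vK$ into some
$\Gamma^*\succeq vK$. Any extensions of the residue field and of the value group of
a valued field are realised by some valued field extension
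(\cite[Theorem 2.14]{Kuh04}). Taking a henselization, we find a henselian extension
$(N,v)$ of $(L,v)$ with $Nv=k^*$ and $vN=\Gamma^*$. It is unramified because
$vK\preceq\Gamma^*$. Theorem~\ref{thm:B} gives $(K,v)\preceq(N,v)$, and $L$ lies
between $K$ and $N$.
\end{proof}

\section{Stable embeddedness}

To allow parameters from the residue field and the value group, we use a finer
form of Fact~\ref{fact:AKE0}. For a valued field $(K,w)$ with maximal ideal $P$, let
$\RV(K)=K^\times/(1+P)$. This group is an extension of $wK$ by $(Kw)^\times$. The
following fact is immediate from the elimination of field quantifiers of Basarab
and Kuhlmann (\cite{Bas91}, \cite{Kuh94}; see also \cite[Proposition 4.3]{Fle11}).

\begin{fact}\label{fact:RV}
Let $(K_1,w)$ and $(K_2,w)$ be henselian of residue characteristic zero, with a
common valued subfield $K_0$. Let $\theta:\RV(K_1)\to\RV(K_2)$ be a group isomorphism
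over $\RV(K_0)$ which agrees on $(K_1w)^\times$ with a field isomorphism
$K_1w\to K_2w$, and which induces an order isomorphism $wK_1\to wK_2$. Then
$\mathrm{id}_{K_0}\cup\theta$ is an elementary map between the two-sorted structures
$(K_j,\RV(K_j))$.
\end{fact}

We also need the usual construction of cross-sections. Let $(K,v)$ be
$\aleph_1$-saturated, and let $\Delta\leq vK$ have torsion-free quotient. Then every
homomorphic section $s:\Delta\to K^\times$ of $v$ extends to one on $vK$. Indeed, the
abelian group $\cO^\times$ is $\aleph_1$-saturated and hence pure-injective
(\cite[Chapter V]{Che76}), so the pure exact sequence
$1\to\cO^\times\to K^\times/s(\Delta)\to vK/\Delta\to0$ splits.

\begin{theorem}[Cf.~{\cite[Theorem 11.3]{AJ22}} and \cite{ADJ24}]
Let $(K,v)$ be an unramified henselian valued field. Every subset of
$(Kv)^m\times(vK)^n$ which is definable with parameters in $(K,v)$ is a finite union
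of sets $X\times Y$, where $X$ is $\Lring$-definable over $Kv$ and $Y$ is
$\Loag$-definable over $vK$. In particular, $Kv$ and $vK$ are stably embedded, with
no structure beyond that of a field and of an ordered abelian group.
\end{theorem}

\begin{proof}
It suffices to prove this in an $\aleph_1$-saturated $K_0\succeq K$, since the
existence of parameters for a given decomposition is a first-order condition. For
$j=1,2$, let $K_j\succeq K_0$, $\alpha_j\in(K_jv)^m$ and $\gamma_j\in(vK_j)^n$. Suppose
that $\alpha_1,\alpha_2$ have the same $\Lring$-type over $K_0v$, and that
$\gamma_1,\gamma_2$ have the same $\Loag$-type over $vK_0$. By compactness, it is
enough to show that $(\alpha_1,\gamma_1)$ and $(\alpha_2,\gamma_2)$ have the same type
over $K_0$.

Proceed as in the proof of Theorem~\ref{thm:transfer}, with constants for these
tuples. We obtain $\aleph_1$-saturated $K_1,K_2$ and isomorphisms
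$\sigma,\rho,\varphi$ with $\sigma(\alpha_1)=\alpha_2$ and $\rho(\gamma_1)=\gamma_2$.
Choose a homomorphic section $s_0:vK_0\to K_0^\times$ with $s_0(v(p))=p$, and extend
it to homomorphic sections $s_j:vK_j\to K_j^\times$. Forming $\RV$ with respect to
$w$, we have
\[
\RV(K_j)=(\cO_j/P_j)^\times\times s_j(vK_j).
\]
Define $\theta(u\,s_1(\gamma))=\varphi(u)\,s_2(\rho(\gamma))$ for
$u\in(\cO_1/P_1)^\times$ and $\gamma\in vK_1$. This isomorphism fixes $\RV(K_0)$,
agrees with $\varphi$ on $(K_1w)^\times=(\cO_1/P_1)^\times p^{\ZZ}$, and induces $\rho$
on $vK_1$ and $\sigma$ on $(K_1v)^\times$. By Fact~\ref{fact:RV},
$\mathrm{id}_{K_0}\cup\theta$ is elementary. By \eqref{eq:Rob}, the natural
surjections $\RV(K_j)\to vK_j$ and $(\cO_j/P_j)^\times\to(K_jv)^\times$ are defined by
formulas without parameters which do not depend on $j$. Hence
$\mathrm{id}_{K_0}\cup\sigma\cup\rho$ is elementary too.
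\end{proof}

\end{document}
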